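# Strong tilting over truncated path algebras: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugas and Huisgen-Zimmermann described the modules of finite projective dimension over a truncated path algebra, proved that they form a contravariantly finite subcategory, and determined the minimal approximations and the basic strong tilting module $T$. We derive these results from one observation on syzygies, treating finitely and infinitely generated modules together. The tilting property of $T$ is checked on an explicit coresolution. The same observation, applied to a corner of $\operatorname{End}(T)$, yields their heredity theorem for the tilted algebra and their criterion for $T$ to be strong on both sides. Only projective covers, injective envelopes and the long exact sequence of Ext are used.

## 1. Introduction and terminology

Fix a field $K$, a finite quiver $Q$ and an integer $L\ge 1$, and let $\Lambda$ be the quotient of $KQ$ by the ideal generated by the paths of length $L+1$. The main theorem of Dugas and Huisgen-Zimmermann on these *truncated path algebras* comes in three steps [5, Theorems 3.1, 4.1–4.2 and 5.3]. It characterizes the modules of finite projective dimension, exhibits minimal approximations by such modules, and identifies the basic strong tilting module $T$. We prove the three steps in Sections 3, 4 and 5, with no restriction on $K$, $Q$, $L$ or the size of the modules.

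There are three earlier routes to contravariant finiteness. The first, in [5], uses skeleta of modules, the syzygy formula of [2], and the projective dimensions of ideals generated by paths [6]. The second, also in [5], uses Smalø's theorem on triangular matrix rings [13]. The third, due to Huisgen-Zimmermann, Nazemian and Saorín [8], applies to far more algebras. It reduces the question to a corner algebra by means of a torsion-torsionfree triple and its Giraud subcategory. In both [5] and [8], the existence of a strong tilting module is then taken from Auslander and Reiten [1], and its summands are identified afterwards.

None of these results is needed here. Every syzygy is annihilated by the paths of length $L$, and this forces a precyclic composition factor in one syzygy to produce one in the next. Theorem 3.1 follows, and with it a vanishing statement for Ext (Corollary 3.2). That statement gives the approximation property and the Ext-injectivity of $T$ at once. An explicit embedding supplies the remaining tilting axiom.

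In Section 6 we recover the principal consequences for the tilted algebra [5, Corollary 7.2, Proposition 8.1, Theorems 8.2 B and 8.5 B]. In [5] a duality comes first, the heredity property is deduced from it, and infinitely generated modules are reached through the direct limit theorem of [10]. We prove heredity first, for all modules, by a second application of Theorem 3.1, and deduce the duality. We do not revisit the remaining supplements in [5], nor the iterated tilts studied in [7, 8, 9].

The statements, including the formulas for the approximations and for $T$, belong to [5]; our contribution is the shorter route. Several of its ingredients have precedents.

- The syzygy argument adapts the classical proof that a local artinian ring has finitistic dimension zero; compare [3].
- Corollary 3.2 is an instance of the orthogonality relations for stratified algebras. In [5] it appears only after $T$ has been obtained, within Theorem 6.1.
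- The construction of coresolutions is in the spirit of [12], and the dimension shift which terminates them is standard; compare [1].
- Lemma 6.1 is a special case of Miyashita's duality [11]. The last step of Theorem 6.3 adapts the proof of the Auslander–Green criterion in [5, Proposition 7.1].
- Corners of the tilted algebra also occur in [8], and the multiplication map in Theorem 6.2 is the usual tool for stratifying ideals [4].

We know [7] and [9] only through the account in [8] and the abstract of [9].

*Terminology.* Modules are left modules, and paths are composed from right to left. The radical of $\Lambda$ is $J$, the vertices are $e_1,\dots,e_n$, and $S_i=\Lambda e_i/Je_i$ has injective envelope $E(S_i)$. A vertex, or its simple module, is *precyclic* if some path leads from it to an oriented cycle.

For a finite dimensional algebra $A$, we write $\mathcal P^{<\infty}(A\text{-Mod})$ for the category of modules of finite projective dimension, and $\mathcal P^{<\infty}(A\text{-mod})$ for its finitely generated part. By $\operatorname{Add}T$ (resp. $\operatorname{add}T$) we mean the summands of arbitrary (resp. finite) direct sums of copies of $T$.

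Let $\mathcal C$ be a class of modules. A map $\phi:B\to M$ with $B\in\mathcal C$ is a *$\mathcal C$-approximation* if every map from an object of $\mathcal C$ to $M$ factors through it. It is *minimal* if $\phi g=\phi$ implies that $g$ is invertible. The class $\mathcal C$ is *contravariantly finite* if every module in the ambient category has an approximation. An object $T$ of $\mathcal C$ is *Ext-injective* if $\operatorname{Ext}^r(\mathcal C,T)=0$ for all $r\geq1$.

A module $T\in\mathcal P^{<\infty}(A\text{-mod})$ is *tilting* if $\operatorname{Ext}^r(T,T)=0$ for $r\ge1$ and ${}_AA$ has a finite coresolution in $\operatorname{add}T$. It is *strong* if it is also Ext-injective in $\mathcal P^{<\infty}(A\text{-mod})$, and *basic* if no indecomposable summand is repeated.

## 2. Prerequisites

We use the following textbook facts about arbitrary modules over a finite dimensional algebra. Projective covers exist and are compatible with direct sums. The projective (resp. injective) modules are the direct sums of indecomposable projectives (resp. injectives). If two terms of a short exact sequence have finite projective dimension, so does the third.

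We write $\Omega M$ for the kernel of a projective cover of $M$. Composition factors are simple subquotients, so $S_i$ is a composition factor of $M$ exactly when $e_iM\ne0$.

Let $e_1,\dots,e_m$ be the precyclic vertices. No arrow leads from a non-precyclic vertex to a precyclic one, and no non-precyclic vertex lies on a cycle. We may therefore number the remaining vertices so that every arrow starting at one of them raises the index. Put
$$e=e_1+\dots+e_m,\qquad \varepsilon=1-e,\qquad d=n-m .$$

**Observation 2.1.**

(a) *For $i>m$, all composition factors $S_j$ of $Je_i$ have $j>i$. In particular $e_i\Lambda e_i=Ke_i$ for $i>m$, and $e\Lambda\varepsilon=0$.*

(b) *For $i\le m$, we have $eJ^Le_i\neq0$.*

*Proof.* Part (a) restates the numbering. For (b), each precyclic vertex emits an arrow to a precyclic vertex; follow $L$ such arrows. ∎

By (a), $\varepsilon M$ is a submodule of $M$ for every module $M$. In particular $\varepsilon\Lambda$ is an ideal, and
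$$\Gamma=\Lambda/\varepsilon\Lambda$$
is the truncated path algebra of the full subquiver $Q'$ on the precyclic vertices. Set $\mathcal A_i=\Lambda e_i/\varepsilon Je_i$. Then $\mathcal A_i=\Gamma e_i$ for $i\le m$, and $\mathcal A_i=S_i$ for $i>m$.

## 3. The $\Lambda$-modules of finite projective dimension

**Theorem 3.1.** *For an arbitrary $\Lambda$-module $M$, the following are equivalent:*

(i) $\operatorname{pdim}M<\infty$.

(ii) *$M/\varepsilon JM$ is a direct sum of copies of $\mathcal A_1,\dots,\mathcal A_n$.*

(iii) *$e\,\Omega M=0$, that is, $\Omega M$ has no precyclic composition factor.*

(iv) *$M/\varepsilon M$ is a projective $\Gamma$-module.*

*When they hold, $\operatorname{pdim}M\le d$.*

*Proof.* Let $N\neq 0$ be a module with projective cover $P_N$.

Suppose $eN=0$. By 2.1(a), every composition factor of $\Omega N$ has index larger than the least index occurring in $N$. Hence $\Omega^dN=0$. So all modules annihilated by $e$ have finite projective dimension, and (iii) implies $\operatorname{pdim}M\le d$.

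Suppose instead that $eN\ne0$ and $J^LN=0$. Since $e\Lambda\varepsilon=0$, the module $P_N$ has a summand $\Lambda e_i$ with $i\le m$. By 2.1(b),
$$e\,\Omega N\supseteq eJ^LP_N\ne0 .$$
Every syzygy lies in the radical of a projective module, and so is annihilated by $J^L$. Thus $e\,\Omega M\ne0$ implies $e\,\Omega^rM\ne0$ for all $r\ge1$. This proves (i)$\iff$(iii).

Write $M=P/C$ with $P$ projective and $C\subseteq JP$. Under (iii) we have $C\subseteq\varepsilon JP$. Hence $M/\varepsilon JM=P/\varepsilon JP$ and $M/\varepsilon M=P/\varepsilon P$, which gives (ii) and (iv). Conversely, (ii) and (iv) each provide a submodule annihilated by $e$ whose quotient is a direct sum of copies of the $\mathcal A_i$. Such a sum satisfies (iii), so (i) follows. ∎

**Corollary 3.2.** *If $\operatorname{pdim}X<\infty$ and $\varepsilon N=0$, then $\operatorname{Ext}^r_\Lambda(X,N)=0$ for all $r\ge1$.*

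*Proof.* This group is a quotient of $\operatorname{Hom}_\Lambda(\Omega^rX,N)$, and $\Omega^rX=\varepsilon\,\Omega^rX$ by Theorem 3.1. ∎

## 4. Contravariant finiteness

For $M=P/C$ with $P$ projective and $C\subseteq JP$, let
$$\phi:\ B(M)=P/\varepsilon C\longrightarrow M$$
be the canonical map. Its kernel $C/\varepsilon C$ lies in $JB(M)$ and is annihilated by $\varepsilon$. So $\phi$ induces isomorphisms
$$B(M)/JB(M)\cong M/JM\qquad\text{and}\qquad \varepsilon B(M)\cong\varepsilon M. \tag{$*$}$$

**Theorem 4.1.** *For every $M$, the map $\phi$ is a minimal $\mathcal P^{<\infty}(\Lambda\text{-Mod})$-approximation, and*
$$\operatorname{Ext}^r_\Lambda(X,B(M))\cong\operatorname{Ext}^r_\Lambda(X,M)\qquad(r\ge1,\ \operatorname{pdim}X<\infty).$$
*Hence $\mathcal P^{<\infty}(\Lambda\text{-Mod})$ is contravariantly finite in $\Lambda\text{-Mod}$, and $\mathcal P^{<\infty}(\Lambda\text{-mod})$ is contravariantly finite in $\Lambda\text{-mod}$. The minimal approximation of $S_i$ is $B(S_i)=\mathcal A_i$.*

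*Proof.* Since $\Omega B(M)=\varepsilon C$, the module $B(M)$ has finite projective dimension. It is finitely generated if $M$ is.

By Corollary 3.2, $\operatorname{Ext}^r(X,\operatorname{Ker}\phi)=0$ for $r\ge1$. So $\operatorname{Hom}(X,\phi)$ is surjective, and $\operatorname{Ext}^r(X,\phi)$ is bijective for $r\geq 1$.

If $\phi g=\phi$, then $g-1$ maps $B(M)$ into $JB(M)$. It is therefore nilpotent, and $g$ is invertible. ∎

## 5. The strong tilting module

Put $\mathcal B_i=B(E(S_i))$. Let $T_i=\mathcal A_i$ for $i\le m$ and $T_i=\mathcal B_i$ for $i>m$, and set
$$T=\bigoplus_{i=1}^nT_i=\Gamma\oplus\bigoplus_{i>m}\mathcal B_i\ \in\ \mathcal P^{<\infty}(\Lambda\text{-mod}).$$

**Theorem 5.1.** *Let $X$ be any $\Lambda$-module of finite projective dimension.*

(a) *$\operatorname{Ext}^r_\Lambda(X,T')=0$ for all $T'\in\operatorname{Add}T$ and $r\ge1$.*

(b) *There is an exact sequence $0\to X\to T^0\to\dots\to T^d\to0$ with all $T^r\in\operatorname{Add}T$. If $X$ is finitely generated, the $T^r$ can be taken in $\operatorname{add}T$.*

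(c) *The $T_i$ are indecomposable and pairwise non-isomorphic.*

*Consequently $T$ is the basic strong tilting module. The Ext-injective objects of $\mathcal P^{<\infty}(\Lambda\text{-Mod})$ and $\mathcal P^{<\infty}(\Lambda\text{-mod})$ are those of $\operatorname{Add}T$ and $\operatorname{add}T$, respectively.*

*Proof.* (a) The construction $B$ commutes with direct sums. So a direct sum of copies of $T$ has the form $N\oplus B(E)$, with $\varepsilon N=0$ and $E$ injective. Apply Corollary 3.2 to $N$ and Theorem 4.1 to $B(E)$.

(b) The injective envelope $E$ of $\varepsilon X$ is a direct sum of copies of the $E(S_i)$ with $i>m$. Extend the inclusion $\varepsilon X\to E$ to $X$, and use Theorem 4.1 to lift the extension to $u:X\to B(E)$. Since $u$ is injective on $\varepsilon X$, the map
$$(\mathrm{can},u):\ X\longrightarrow X/\varepsilon X\ \oplus\ B(E)$$
is injective. Its target lies in $\operatorname{Add}T$ by Theorem 3.1(iv), and is finitely generated if $X$ is. Its cokernel again has finite projective dimension.

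Iteration gives exact sequences $0\to X_r\to T^r\to X_{r+1}\to0$ with $X_0=X$. By (a) and the bound $\operatorname{pdim}X_{d+1}\le d$,
$$\operatorname{Ext}^1(X_{d+1},X_d)\cong\operatorname{Ext}^{d+1}(X_{d+1},X_0)=0 .$$
So $X_d$ is a summand of $T^d$, and we end the coresolution with $X_d$.

(c) For $i\le m$, the module $T_i$ has simple top $S_i$, and $\varepsilon T_i=0$. For $i>m$, the module $\varepsilon T_i\cong\varepsilon E(S_i)$ has socle $S_i$. Hence the $T_i$ are pairwise non-isomorphic, and only the indecomposability for $i>m$ remains.

In that case $e_iT_i\cong e_iE(S_i)$ is one-dimensional, because $e_i\Lambda e_i=Ke_i$. Let $U$ be a submodule of $T_i$ not contained in $JT_i$. Then $\phi(U)\ne0$, so $\phi(U)$ contains the socle $S_i$ of $E(S_i)$. Thus $e_iU\ne0$, that is, $U\supseteq e_iT_i$. In particular any two nonzero direct summands of $T_i$ intersect nontrivially, so $T_i$ is indecomposable.

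Finally, (a) and the case $X=\Lambda$ of (b) say that $T$ is a strong tilting module. If $X$ is Ext-injective, the embedding $X\to T^0$ splits. ∎

The remaining assertions of [5, Theorem 5.3] can now be read off.

**Corollary 5.2.**

(a) *$\bigoplus_{i\le m}\mathcal B_i\cong\bigoplus_{j\le m}\mathcal A_j^{t_j}$ with all $t_j\ge1$. All composition factors of this module are precyclic.*

(b) *Let $i>m$. Then $\mathcal B_i$ and $E(S_i)$ have isomorphic tops, and $\varepsilon\mathcal B_i\cong\varepsilon E(S_i)$. The factor $S_i$ occurs in $\mathcal B_i$ exactly once, as the socle of $\varepsilon\mathcal B_i$, and it lies in every submodule not contained in $J\mathcal B_i$. Moreover $\mathcal B_i/\varepsilon\mathcal B_i\cong\bigoplus_{j\le m}\mathcal A_j^{k_{ij}}$, where $k_{ij}$ is the multiplicity of $S_j$ in the top of $E(S_i)$.*

*Proof.* (a) For $i\le m$, the submodule $\varepsilon E(S_i)$ misses the socle, so it is zero. Hence $\mathcal B_i\in\operatorname{add}\Gamma$, by $(*)$ and Theorem 3.1(iv). Conversely, the injective envelope $\Gamma\to E$ involves only the $E(S_i)$ with $i\le m$. It lifts to an embedding $\Gamma\to B(E)$, which splits by Theorem 5.1(a).

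(b) The projective $\Gamma$-module $\mathcal B_i/\varepsilon\mathcal B_i$ is determined by its top. Everything else is contained in $(*)$ and the proof of Theorem 5.1(c). ∎

This completes the proof of the main theorem.

## 6. The tilted algebra and quivers without precyclic sources

Let $R=\operatorname{End}_\Lambda(T)$. Left $R$-modules are the right modules over the tilted algebra $\widetilde\Lambda=R^{\mathrm{op}}$ of [5]. Let $f_i\in R$ be the projection onto $T_i$, let $\widetilde S_i$ be the top of $Rf_i$, and put $f=f_1+\dots+f_m$. We write $(-)^*$ for both $\operatorname{Hom}_\Lambda(-,T)$ and $\operatorname{Hom}_R(-,T)$. Then
$$T_i^*\cong Rf_i\quad\text{for all } i,\qquad S_i^*\cong\widetilde S_i\quad\text{for } i>m .$$
The second formula holds because $\operatorname{Hom}(S_i,T_j)=\operatorname{Hom}(S_i,\varepsilon T_j)$ is one-dimensional for $j=i$ and zero otherwise.

**Lemma 6.1.** *Let $X\in\mathcal P^{<\infty}(\Lambda\text{-mod})$. Then $X^*\in\mathcal P^{<\infty}(R\text{-mod})$, the evaluation $X\to X^{**}$ is bijective, and $\operatorname{Ext}_R^r(X^*,T)=0$ for $r\ge1$. Moreover, ${}_RT$ is a tilting module.*

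*Proof.* By Theorem 5.1(a), the functor $(-)^*$ preserves bounded exact sequences in $\mathcal P^{<\infty}(\Lambda\text{-mod})$. It therefore turns the coresolution $T^\bullet$ of Theorem 5.1(b) into a finite projective resolution of $X^*$. Evaluation is bijective on $\operatorname{add}T$, so dualizing again returns the complex $T^\bullet$, whose only cohomology is $X$ in degree zero. This proves the claims about $X$.

The case $X=\Lambda$ gives the first two tilting axioms for ${}_RT=\Lambda^*$. For the third, dualize a finite projective resolution of ${}_\Lambda T$. ∎

**Theorem 6.2 (Heredity).** *Suppose that $Q$ has no precyclic source. An arbitrary $R$-module $Y$ has finite projective dimension if and only if $RfY$ is a direct sum of copies of $Rf_1,\dots,Rf_m$.*

*In that case $RfY$ is the largest submodule of this form, and the composition factors of $Y/RfY$ are among $\widetilde S_{m+1},\dots,\widetilde S_n$. These are precisely the simple $R$-modules of finite projective dimension.*

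*Proof.* The module $Y/RfY$ is annihilated by $f$. Its finitely many radical layers are thus direct sums of the modules $\widetilde S_i=S_i^*$ with $i>m$. By Lemma 6.1 it has finite projective dimension. This proves sufficiency.

Conversely, let $\operatorname{pdim}Y<\infty$; we may assume $m\geq1$. By Theorem 3.1(iv),
$$fR=\operatorname{Hom}_\Lambda(T,\Gamma)=\operatorname{Hom}_\Gamma(T/\varepsilon T,\Gamma)$$
is projective over $fRf=\operatorname{End}(\Gamma)\cong\Gamma^{\mathrm{op}}$. Multiplying a finite projective resolution of $Y$ by $f$, we see that $fY$ has finite projective dimension over $fRf$.

A source of $Q'$ would be a precyclic source of $Q$. So the quiver of the truncated path algebra $\Gamma^{\mathrm{op}}$ has no sink, and all its vertices are precyclic. Theorem 3.1(iii), applied to $\Gamma^{\mathrm{op}}$, shows that $fY$ is projective.

Hence $Rf\otimes_{fRf}fY$ is a direct sum of copies of the $Rf_i$ with $i\le m$. Multiplication maps it onto $RfY$, with kernel annihilated by $f$. To see that the kernel vanishes, it suffices to show that $f$ annihilates no nonzero submodule of $Rf=\operatorname{Hom}_\Lambda(\Gamma,T)$.

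Let $g:\Gamma\to T$ be nonzero. Its image is annihilated by $\varepsilon$, so the composite $\Gamma\to T\to T/\varepsilon T$ is nonzero. Since $T/\varepsilon T\in\operatorname{add}\Gamma$, some $h:T\to\Gamma$ satisfies $hg\ne0$. Thus $fRg\ne0$, as required.

Maximality holds because every map $Rf\to Y$ has image in $RfY$. Finally, if $\widetilde S_i$ had finite projective dimension for some $i\le m$, then $f\widetilde S_i$ would be a simple projective $\Gamma^{\mathrm{op}}$-module. The absence of sinks excludes this. ∎

**Theorem 6.3.** *The following are equivalent:*

(1) *${}_RT$ is a strong tilting module.*

(2) *$Q$ has no precyclic source.*

(3) *The functors $(-)^*$ are inverse dualities between $\mathcal P^{<\infty}(\Lambda\text{-mod})$ and $\mathcal P^{<\infty}(R\text{-mod})$.*

*Proof.* (2)$\Rightarrow$(3). Consider the finitely generated $R$-modules $Y$ such that $\operatorname{Ext}^1_R(Y,T)=0$, $\operatorname{pdim}Y^*<\infty$, and the evaluation $Y\to Y^{**}$ is bijective. By Lemma 6.1, this class contains $X^*$ for each $X\in\mathcal P^{<\infty}(\Lambda\text{-mod})$. In particular it contains all $Rf_i$, and the $\widetilde S_i$ with $i>m$.

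A short exact sequence with end terms in the class stays exact when dualized once, and again when dualized twice. By the five lemma, the class is closed under extensions. Theorem 6.2 now shows that it contains $\mathcal P^{<\infty}(R\text{-mod})$. Together with Lemma 6.1, this gives (3).

(3)$\Rightarrow$(1) follows from Lemma 6.1.

(1)$\Rightarrow$(2). Suppose $e_i$ is a precyclic source. Then $S_i$ is injective, and has infinite projective dimension because $eJe_i\ne0$. An embedding $S_i\to T$ would split, so $S_i^*=0$. A finite projective presentation $P_1\to P_0\to S_i\to0$ therefore yields an exact sequence
$$0\to P_0^*\to P_1^*\to Y\to0$$
with $Y\in\mathcal P^{<\infty}(R\text{-mod})$. Dualizing gives an exact sequence $P_1\to P_0\to\operatorname{Ext}_R^1(Y,T)$. The first map is not surjective, so $\operatorname{Ext}_R^1(Y,T)\ne0$ and (1) fails. ∎

Write $\operatorname{findim}$ and $\operatorname{Findim}$ for the suprema of the finite projective dimensions of finitely generated and of arbitrary left modules.

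**Corollary 6.4.** *We have $\operatorname{Findim}\Lambda=\operatorname{findim}\Lambda=\operatorname{pdim}{}_\Lambda T$. If $Q$ has no precyclic source, this number also equals $\operatorname{pdim}{}_RT$, $\operatorname{findim}R$ and $\operatorname{Findim}R$.*

*Proof.* The first claim follows from Theorem 5.1(b). Now assume there is no precyclic source. Theorem 6.2 gives $\operatorname{Findim}R=\operatorname{findim}R$.

Let $W,X\in\mathcal P^{<\infty}(\Lambda\text{-mod})$, and let $T^\bullet$ be the coresolution of $X$. The isomorphism $\operatorname{Hom}_\Lambda(W,T^\bullet)\cong\operatorname{Hom}_R((T^\bullet)^*,W^*)$ and Theorem 5.1(a) yield
$$\operatorname{Ext}^r_\Lambda(W,X)\cong\operatorname{Ext}_R^r(X^*,W^*).$$
For a nonzero finitely generated module of finite projective dimension, that dimension is the last degree in which Ext into the regular module is nonzero. So Theorem 6.3 gives $\operatorname{findim}R=\operatorname{findim}\Lambda$. The choice $W=T$, $X=\Lambda$ gives $\operatorname{pdim}{}_RT=\operatorname{pdim}{}_\Lambda T$. ∎

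## 7. An example

Let $L=1$, and let $Q$ consist of arrows $1\to2\to3$ and a loop at $2$. Then $m=2$, and
$$T_1=\Lambda e_1,\qquad T_2=\Lambda e_2/S_3,\qquad T_3=\Lambda e_2 .$$
For $X=\Lambda e_3=S_3$, the construction in Theorem 5.1(b) gives
$$0\to S_3\to T_3\to T_2\to0 .$$
The vertex $1$ is a precyclic source, so ${}_RT$ is not strong. If that vertex is deleted, $T=T_2\oplus T_3$ is strong on both sides. The sequence above then dualizes to $0\to Rf_2\to Rf_3\to\widetilde S_3\to0$, which is the extension of Theorem 6.2 for $Y=Rf_3$.

## References

1. M. Auslander and I. Reiten, *Applications of contravariantly finite subcategories*, Adv. Math. 86 (1991), 111–152.
2. E. Babson, B. Huisgen-Zimmermann and R. Thomas, *Generic representation theory of quivers with relations*, J. Algebra 322 (2009), 1877–1918.
3. H. Bass, *Finitistic dimension and a homological generalization of semi-primary rings*, Trans. Amer. Math. Soc. 95 (1960), 466–488.
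4. E. Cline, B. Parshall and L. Scott, *Stratifying endomorphism algebras*, Mem. Amer. Math. Soc. 124 (1996), no. 591.
5. A. Dugas and B. Huisgen-Zimmermann, *Strongly tilting truncated path algebras*, Manuscripta Math. 134 (2011), 225–257; arXiv:1407.2690.
6. A. Dugas, B. Huisgen-Zimmermann and J. Learned, *Truncated path algebras are homologically transparent*, arXiv:1407.2672.
7. B. Huisgen-Zimmermann, *Dualities from iterated tilting*, Israel J. Math. (2021).
8. B. Huisgen-Zimmermann, Z. Nazemian and M. Saorín, *Contravariant finiteness and iterated strong tilting*, arXiv:2111.09181.
9. B. Huisgen-Zimmermann and M. Saorín, *Dualities for modules of finite projective dimension*, available at web.math.ucsb.edu/~birge/dualitiesfinitepdim.pdf.
10. B. Huisgen-Zimmermann and S. O. Smalø, *A homological bridge between finite and infinite dimensional representations of algebras*, Algebr. Represent. Theory 1 (1998), 169–188.
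11. Y. Miyashita, *Tilting modules of finite projective dimension*, Math. Z. 193 (1986), 113–146.
12. C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991), 209–223.
13. S. O. Smalø, *Functorial finite subcategories over triangular matrix rings*, Proc. Amer. Math. Soc. 111 (1991), 651–656.
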